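```latex
\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\CJ}{\mathcal J}
\newcommand{\FI}{\mathfrak I}
\newcommand{\qa}{\mathsf a}
\newcommand{\qb}{\mathsf b}
\newcommand{\qc}{\mathsf c}
\newcommand{\qd}{\mathsf d}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
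\DeclareMathOperator{\op}{Op}

\begin{document}

\title[The modular commutator for lattice Dirac fermions]{The modular commutator
and its half-integer quantization for lattice Dirac fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular commutator of three adjacent planar regions was proposed as a
measure of the chiral central charge of a gapped ground state. We prove that for
free lattice fermions it also has a large-scale limit when the gap closes at
Dirac points. The limit is $\pi/3$ times the total Berry curvature, and it is an
odd multiple of $\pi/6$ if the number of Dirac points is odd. We also prove
integer quantization in a mobility gap. The proofs rest on Schatten--von Neumann
estimates for symbols with point discontinuities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A planar quantum system is chiral if it distinguishes between the two senses of
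rotation. The familiar measures of chirality, the Hall conductance and the chiral
central charge $c_-$, are defined through transport. Kim, Shi, Kato and Albert
\cite{KSKA} proposed to read off $c_-$ from the entanglement of the ground state.
If $\rho_X$ is the reduced density matrix of a region $X$ and $K_X=-\log\rho_X$,
their \emph{modular commutator} is
\begin{equation}\label{eq:J}
J(A,B,C):=i\tr\big(\rho_{ABC}\,[K_{AB},K_{BC}]\big),
\end{equation}
where $AB=A\cup B$ and so on. They argued that $J=\frac\pi3c_-$ for a gapped
system when $A,B,C$ are three sectors of a large disc. Here we ask what becomes
of $J$ when the gap closes. We answer this for \emph{free fermions} whose bands
touch in \emph{Dirac cones}, as happens at a transition between two quantum Hall
phases.

Let us describe the setting. Fix a bounded star-shaped set
\[
\Omega=\{r(\cos\theta,\sin\theta):0\le r<R(\theta)\},
\]
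where $R$ is positive, $2\pi$-periodic and Lipschitz. Three distinct rays from
the origin cut $\Omega$ into sets $A,B,C$, listed counterclockwise, and we put
$D=\R^2\setminus\Omega$. Points on a ray are assigned to either adjacent sector.
A free-fermion ground state is determined by an orthogonal projection $P$ on
$\ell^2(\Z^2;\C^N)$. We write $J_L$ for the modular commutator of the lattice
points in $LA$, $LB$ and $LC$. The precise meaning of a Dirac point is recalled
in Section~\ref{sec:dirac}.

\begin{thm}\label{thm:main}
Let $H(\xi)$ be a smooth Hermitian $N\times N$ matrix function on the torus
$\T^2$. Suppose that $H$ is invertible except at finitely many points, each of
which is a Dirac point. Let $P$ be the Fourier multiplier whose symbol $\CP(\xi)$
is the projection onto the negative spectral subspace of $H(\xi)$. Then the
integral
\begin{equation}\label{eq:berry}
\nu=\frac1{2\pi i}\int_{\T^2}\tr\big(\CP\,[\partial_1\CP,\partial_2\CP]\big)\,d\xi
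\end{equation}
converges absolutely, $2\nu$ is an integer with the same parity as the number of
Dirac points, and
\begin{equation}\label{eq:main}
\lim_{L\to\infty}J_L=\frac\pi3\,\nu .
\end{equation}
\end{thm}

The limit does not depend on $\Omega$ or on the three angles. The cones may be
anisotropic and tilted, and $H$ need not have any symmetry. For example, in the
Haldane model \cite{Haldane} at a critical point with one cone, $J_L$ tends to
$\pm\pi/6$. The method also applies to disordered systems.

\begin{thm}\label{thm:loc}
Let $P$ be an orthogonal projection on $\ell^2(\Z^2;\C^N)$ such that
\begin{equation}\label{eq:loc}
|P(x,y)|\lesssim\langle x\rangle^{\kappa}e^{-\gamma|x-y|}
\end{equation}
for some $\kappa\ge0$ and $\gamma>0$. Let $\nu$ be its Chern number
\eqref{eq:chern}. Then $J_L=\frac\pi3\nu+O(L^{-1/5})$.
\end{thm}

The bound \eqref{eq:loc} holds for bounded finite-range Hamiltonians with Fermi
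energy in a spectral gap. It also holds almost surely when $\mathbb E|P(x,y)|$
decays exponentially, as in the localized regime of \cite{AG}.

Earlier work is mostly concerned with gapped systems. The argument of \cite{KSKA}
uses an exact Markov property of the state, and a derivation from conformal field
theory is given in \cite{ZSSLK}. The relation between approximate Markov
properties and the robustness of $J$ is studied in \cite{Yang}. A gap alone does
not suffice: Gass and Levin \cite{GL} constructed gapped spin systems with
$c_-=0$ and a nonzero limit of $J$, caused by nonlocal operators $K_X$. The
closest result is that of Fan, Zhang and Gu \cite{FZG}. For gapped free fermions
they extend Kitaev's real-space formula for the Chern number \cite{Kitaev} to
polynomials, and obtain the value $\frac\pi3\nu$ by summing a series for the
logarithm. Proposition~\ref{prop:poly} below is a quantitative form of their
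polynomial identity. Theorem~\ref{thm:loc} adds the uniform estimate needed to
exchange such a summation with the limit $L\to\infty$, and it covers mobility
gaps.

At a Dirac point the correlations decay only like $|x-y|^{-2}$, and the arguments
for gapped states do not apply. This case was taken up by Zeng \cite{Zeng}, who
studied it numerically, observed that the Markov property fails, and identified
the modular commutator with the parity anomaly \cite{Redlich,Haldane}. The
prediction of a half-integer value is therefore not ours. To our knowledge there
has been no mathematical proof of it, or of the boundedness of $J_L$.

In analytic terms, $J_L$ is a trace involving two truncations of a Fourier
multiplier with point discontinuities, each inserted into the unbounded function
\begin{equation}\label{eq:k}
k(t)=\log\frac{1-t}{t},\qquad 0<t<1 .
\end{equation}
We use the strategy by which Finster, Lottner and Sobolev \cite{FLS} proved the
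area law for the Dirac vacuum; see also \cite{Sobolev}. It has two parts.
Multi-scale bounds in Schatten--von Neumann classes of small exponent allow one
to replace a singular test function by polynomials. The symbol is then replaced
by a smooth one in a shrinking neighbourhood of each discontinuity.

Both parts need a modification, because we are looking for a term of order one.
First, every dyadic length scale between $1$ and $L$ contributes to the
Schatten--von Neumann bounds, which therefore lose a factor $\log L$. At the same
time our treatment of the discontinuity only allows polynomials of degree
$n=o(\log L)$, and the obvious approximation error is of size about
$n^{-1}\log L$. Lemma~\ref{lem:key} gains the missing power from the fact that no
point touches all four regions. Second, smoothing the symbol opens a gap and
changes the limit by $\pm\pi/6$ per cone, however small the neighbourhood is. We
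therefore smooth in two opposite ways and prove that the two changes cancel. This
is a rigorous version of the usual picture of the parity anomaly, in which a
massless cone lies midway between two cones of opposite mass. The resulting rate
of convergence in \eqref{eq:main} is only a small negative power of $\log L$, and
we do not expect it to be sharp.

Section~\ref{sec:phys} contains the physical background. In
Section~\ref{sec:trace} we recall the trace formula for almost commuting
operators and state the general result, Theorem~\ref{thm:symbol}. The
Schatten--von Neumann bounds are proved in Section~\ref{sec:schatten} and are
used in Section~\ref{sec:approx} to replace $k$ by polynomials.
Section~\ref{sec:local} treats rapidly decaying projections and proves
Theorem~\ref{thm:loc}. Discontinuous symbols are the subject of
Section~\ref{sec:nonsmooth}, and Theorem~\ref{thm:main} is deduced in
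Section~\ref{sec:proof}.

\medskip\noindent
{\bf Notational conventions.}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $P^\perp=1-P$. For
$X\subset\R^2$, $\chi_X$ is multiplication by the indicator of $X\cap\Z^2$, and
\[
Q_X=P\chi_XP,\qquad Z_X=[\chi_X,P].
\]
Functions of $Q_X$ are taken on $\ran P$ and extended by zero. For a function $f$
on $(0,1)$ we put $\tilde f(t)=f(1-t)$. Always $L\ge3$. Constants implied by
$\lesssim$ may depend on the given projection and the geometry, but not on $L$ or
on the auxiliary parameters $n,m,\delta,y,\mu$. The same holds for the constant
$C_0$, which may change from line to line.

\section{Physical preliminaries}\label{sec:phys}

\subsection{Lattice fermions with Dirac points}\label{sec:dirac}
A bounded matrix function $\CS$ on $\T^2=(\R/2\pi\Z)^2$ defines the Fourier
multiplier $\op(\CS)$ with kernel
$(2\pi)^{-2}\int_{\T^2}e^{i\xi\cdot(x-y)}\CS(\xi)\,d\xi$. A periodic one-particle
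Hamiltonian has the form $\op(H)$, where $\Z^2$ labels the unit cells. We place
the Fermi energy at zero.

Suppose that $\ker H(\xi_0)$ is two-dimensional. The compression of
$\eta\cdot\nabla H(\xi_0)$ to this kernel has the form
$\alpha(\eta)+\beta(\eta)\cdot\sigma$, where $\sigma$ is the vector of Pauli
matrices and $\alpha:\R^2\to\R$, $\beta:\R^2\to\R^3$ are linear. We call $\xi_0$
a \emph{Dirac point} if $|\alpha(\eta)|<|\beta(\eta)|$ for all $\eta\ne0$. The
symbol
\[
H(\xi)=\sigma_1\sin\xi_1+\sigma_2\sin\xi_2+\sigma_3(2-\cos\xi_1-\cos\xi_2)
\]
is an example with a single Dirac point.

\subsection{The modular commutator of a quasi-free state}
The state associated with $P$ is the gauge-invariant quasi-free state in which
the second quantization $d\Gamma(h)$ of a finite-rank operator $h$ has
expectation $\tr(Ph)$. For bounded $X$ and a function $f$ on $[0,1]$ put
$f_X=\chi_Xf(\chi_XP\chi_X)\chi_X$. In the eigenmodes of $\chi_XP\chi_X$ the
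state $\rho_X$ is a product state, and the eigenvalues are the occupation
probabilities \cite{Peschel}. Only the restriction of $K_X$ to the support of
$\rho_X$ enters \eqref{eq:J}. On this support $K_X=d\Gamma(k_X)+\mathrm{const}$,
with $k$ as in \eqref{eq:k} and $k(0)=k(1):=0$. Since $d\Gamma$ preserves
commutators,
\begin{equation}\label{eq:onebody}
J_L=i\tr\big(P\,[k_{L(AB)},k_{L(BC)}]\big).
\end{equation}

\begin{rem}
Two copies of a pure quasi-free state of Majorana modes form a gauge-invariant
state, whose projection $P$ is the covariance projection of one copy. The
quantity \eqref{eq:J} is additive. Our theorems therefore also apply to
superconductors, with $\pi\nu/6$ in place of $\pi\nu/3$.
\end{rem}

\subsection{The four regions}
Let $\Sigma$ consist of the four \emph{junctions} at which three of the regions
$A,B,C,D$ meet. We use the following properties.
\begin{itemize}
\item[(G1)] The closures of the four regions have no common point.
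\item[(G2)] There is $c_0>0$ such that, for each $x$, the open disc with centre
$x$ and radius $c_0\dist(x,\Sigma)$ meets at most two regions.
\item[(G3)] Each junction $z$ has a \emph{model}: a partition of the plane into
three sets which agrees with the given partition near $z$ and satisfies (G2) with
$\{z\}$ in place of $\Sigma$. For $z=0$ we take the three infinite sectors.
\item[(G4)] For $1\le r\le r'$, the $r$-neighbourhood of the boundary of any of
$LA,LB,LC$ has $O(rr')$ lattice points in each square of side $r'$.
\end{itemize}
These are clear when $\Omega$ is the unit disc; in (G3) one continues the three
arcs at $z$ by half-lines in distinct directions. The general case follows by
applying the bi-Lipschitz map $re^{i\theta}\mapsto R(\theta)re^{i\theta}$.

\section{The trace formula and its generalizations}\label{sec:trace}

Let $\qa,\qb,\qc,\qd$ denote $Q_{LA},Q_{LB},Q_{LC},Q_{LD}$. They are
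non-negative, their sum is the identity on $\ran P$, and the first three have
finite rank. Put
\[
u=\qa+\qb,\quad v=\qb+\qc,\quad V_1=P^\perp\chi_{L(AB)}P,\quad
V_2=P^\perp\chi_{L(BC)}P .
\]
Then $V_1^*V_1=u(1-u)$, $V_2^*V_2=v(1-v)$ and $V_1^*V_2=\qb-uv$. For real
functions $f,g$ on $[0,1]$ define
\begin{equation}\label{eq:Y}
\CJ(f,g)=i\tr Y,\qquad Y=f(u)(\qb-uv)g(v)-g(v)(\qb-vu)f(u).
\end{equation}
This depends only on the values of $f$ and $g$ at finitely many points of
$(0,1)$. We write $\CJ(f,g;P)$ when the projection varies. The intertwining
relation $f_XP=\chi_XPf(Q_X)$ gives $P^\perp f_{L(AB)}P=V_1f(u)$, and hence
\begin{equation}\label{eq:form1}
\CJ(f,g)=i\tr\big(P\,[f_{L(AB)},g_{L(BC)}]\big),\qquad J_L=\CJ(k,k).
\end{equation}
We also have $Y=f(u)[\qb,g(v)]+[f(u),g(v)\qb]-[uf(u),vg(v)]$. Each operator here
is a scalar plus an operator of finite rank, so the last two terms have trace
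zero. Thus
\begin{equation}\label{eq:form2}
\CJ(f,g)=i\tr\big(f(u)[\qb,g(v)]\big).
\end{equation}
Formulas \eqref{eq:Y} and \eqref{eq:form2} make sense for any ordering of the
four regions. Indicating the ordering by a superscript, we read off from
\eqref{eq:Y} that
\begin{equation}\label{eq:sym}
\begin{gathered}
\CJ^{ABCD}(\tilde f,g)=-\CJ^{DCBA}(f,g),\qquad
\CJ^{ABCD}(f,\tilde g)=-\CJ^{BADC}(f,g),\\
\CJ^{ABCD}(f,g)=-\CJ^{CBAD}(g,f).
\end{gathered}
\end{equation}
The asymptotic coefficient will be
\[
\FI(f,g)=\frac1{2\pi}\int_0^1f(t)\big(g(t)-g(1-t)\big)\,dt .
\]
Since $\tilde k=-k$ and $\int_0^1k^2\,dt=\pi^2/3$, we have $\FI(k,k)=\pi/3$. This
coefficient comes from the following theorem of Helton--Howe \cite{HH} and
Carey--Pincus \cite{CP}.

\begin{prop}\label{prop:HH}
Let $u,v$ be bounded self-adjoint operators with $[u,v]$ of trace class. There is
a compactly supported function $\mathfrak g\in L^1(\R^2)$ such that
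\[
\tr[F(u),G(v)]=\frac1{2\pi i}\iint F'(s)G'(t)\,\mathfrak g(s,t)\,ds\,dt
\]
for all polynomials $F,G$. It is almost everywhere constant on each component of
the complement of the essential spectrum of $u+iv$.
\end{prop}

Call a projection $P$ \emph{local} if
$\sum_{|x-y|>c(1+|x|)}|P(x,y)|<\infty$ for every $c>0$. Projections satisfying
\eqref{eq:loc} are local, and so are projections with smooth symbols. The
\emph{Chern number} of a local projection is
\begin{equation}\label{eq:chern}
\nu(P)=2\pi i\tr[Q_U,Q_V],\qquad U=\{x_1>0\},\quad V=\{x_2>0\};
\end{equation}
see \cite{ASS,EGS,Kitaev} and Lemma~\ref{lem:fan}. The projection of
Theorem~\ref{thm:main} is not local if there is a Dirac point. It belongs to the
following class.

\begin{cond}\label{cond:sym}
We have $P=\op(\CP)$, where $\CS=1-2\CP$ is a Hermitian involution that is smooth
outside a finite set $\Xi\subset\T^2$. Near each $\xi_j\in\Xi$,
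\[
\CS(\xi_j+\eta)=\CS_j(\eta)+\CR_j(\eta),\qquad
|\partial^\alpha\CR_j(\eta)|\lesssim|\eta|^{1-|\alpha|}\quad\text{for all }\alpha,
\]
where $\CS_j$ is smooth on $\R^2\setminus\{0\}$ and homogeneous of degree zero.
Moreover, there is a constant Hermitian matrix $\Gamma_j=\Gamma_j^3$ such that
$\Gamma_j\CS_j=-\CS_j\Gamma_j$ and $(1-\Gamma_j^2)\CS_j$ is constant.
\end{cond}

Thus the bands that touch have a chiral symmetry to leading order at the point of
contact. Besides Dirac points, this allows contacts of more than two bands and
contacts with higher winding number.

\begin{thm}\label{thm:symbol}
Under Condition~\ref{cond:sym} the integral \eqref{eq:berry} converges
absolutely, $2\nu\in\Z$, and $\CJ(k,k)\to\nu\,\FI(k,k)$ as $L\to\infty$.
\end{thm}

\section{Schatten--von Neumann bounds}\label{sec:schatten}

\subsection{Singular values}
Let $s_1(T)\ge s_2(T)\ge\dots$ be the singular values of a compact operator $T$,
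and let $\|T\|_p^p=\sum_is_i(T)^p$. We use the inequalities
\[
s_i(T)\le i^{-1/p}\|T\|_p,\qquad s_i(T+T')\le s_i(T)+\|T'\|,
\]
and, for $p\le1$, $\|T+T'\|_p^p\le\|T\|_p^p+\|T'\|_p^p$; see \cite[Ch.~11]{BS}.
From now on $q=1/500$.

\subsection{Bounds for non-smooth symbols}

\begin{lem}\label{lem:block}
Assume Condition~\ref{cond:sym}.
\begin{itemize}
\item[(i)] If $I$ is a square of side $r\ge1$ and $\dist(E,I)\ge r$, then
$\|\chi_EP\chi_I\|_q\lesssim1$, uniformly in $I$ and $E$.
\item[(ii)] If $\omega$ is a Lipschitz function on $\R^2$ that is constant outside
a compact set, then $\|[\omega(\cdot/L),P]\|_4\lesssim1$.
\end{itemize}
\end{lem}

\begin{proof}
Take a smooth partition of unity on $\T^2$ subordinate to small discs with
centres $\zeta_l$, such that a disc contains a point of $\Xi$ only at its centre.
This gives a finite sum
\begin{equation}\label{eq:kernel}
P(x,y)=\sum_le^{i\zeta_l\cdot(x-y)}\Phi_l(x-y),\qquad
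|\partial^\alpha\Phi_l(z)|\lesssim\langle z\rangle^{-2-|\alpha|}\quad(z\in\R^2).
\end{equation}
Indeed, $|\partial^\alpha\CP(\zeta_l+\eta)|\lesssim|\eta|^{-|\alpha|}$. After a
smooth dyadic decomposition and integration by parts, the annulus
$|\eta|\sim2^{-i}$ contributes
$O(2^{-i(2+|\alpha|)}\langle2^{-i}z\rangle^{-M})$ to $\partial^\alpha\Phi_l$, for
any $M$. Summation over $i$ gives \eqref{eq:kernel}.

(i) Fix an integer $p>2/q$ and cut $I$ into $M^2$ equal squares. On each of them
replace $y\mapsto\Phi_l(x-y)$ by its Taylor polynomial of degree $p-1$. The
resulting operator has rank $O(M^2)$. The squared Hilbert--Schmidt norm of the
error is at most a constant times
\[
r^2(r/M)^{2p}\sum_{x\in E\cap\Z^2}\dist(x,I)^{-4-2p}\lesssim M^{-2p}.
\]
Hence $s_i(\chi_EP\chi_I)\lesssim i^{-p/2}$, which proves (i).

(ii) The kernel of the commutator is
$O(\min(1,|x-y|/L)\langle x-y\rangle^{-2})$, and it vanishes unless
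$\min(|x|,|y|)\lesssim L$. Its part with $|x-y|>L$ has Hilbert--Schmidt norm
$O(1)$. Its part with $|x-y|\sim2^i\le L$ has Hilbert--Schmidt norm $O(1)$ and,
by Schur's test, operator norm $O(2^i/L)$. The norm $\|\cdot\|_4$ of this part is
therefore $O((2^i/L)^{1/2})$, and these bounds have a bounded sum.
\end{proof}

\subsection{Commutators of the compressed indicators}
We shall use the identity
\begin{equation}\label{eq:QQ}
[Q_X,Q_{X'}]=P[Z_X,Z_{X'}]P,
\end{equation}
which follows from $PZ_XZ_{X'}P=Q_XQ_{X'}-Q_{X\cap X'}$.

\begin{lem}\label{lem:comm}
Put $\CN=\log L$ under Condition~\ref{cond:sym}, and $\CN=\log^2L$ under
\eqref{eq:loc}. The commutator $T$ of any two of $\qa,\qb,\qc,\qd$ satisfies
$\|T\|_q^q\lesssim\CN$. In particular $\|T\|_1\lesssim\CN$.
\end{lem}

\begin{proof}
It suffices to consider $[Q_X,Q_{X'}]$ with distinct $X,X'\in\{LA,LB,LC\}$. Let
$X''$ be the complement of $X\cup X'$. For a partition of the plane into sets
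$I$, write
\[
[Z_X,Z_{X'}]=\sum_I\big(Z_X\chi_IZ_{X'}-Z_{X'}\chi_IZ_X\big).
\]
Since $Z_X+Z_{X'}+Z_{X''}=0$, each term is unchanged up to sign if $(X,X')$ is
replaced by another pair from $X,X',X''$. If $I$ is disjoint from one of these
three sets, say $E$, then $\chi_IZ_E=-\chi_IP\chi_E$. The $q$-th power of the
quasi-norm of the corresponding term is then $O(\|\chi_IP\chi_E\|_q^q)$.

Assume Condition~\ref{cond:sym}. Take a square of side comparable to $L$ that is
centred at $0$ and contains $L\Omega$, and let $I_0$ be the concentric square
three times as large. The complement of $I_0$ contributes $O(1)$ by
Lemma~\ref{lem:block}(i). Starting from $I_0$, divide a square of side $r\ge2$
into four whenever its $r$-neighbourhood meets three of the scaled regions. By
(G2) such a square lies within $O(r)$ of $L\Sigma$, so the process ends with
$O(\log L)$ squares. Those of side less than $2$ give terms of bounded rank and
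norm. Every other square has distance at least its side from two of the four
regions, and hence from one of $X,X',X''$. By Lemma~\ref{lem:block}(i) it
contributes $O(1)$.

Under \eqref{eq:loc} let the sets $I$ be single lattice sites. The sites within
$M\log L$ of $L\Sigma$ contribute $O(\log^2L)$. By (G2) every other site in $I_0$
has distance at least $c_0M\log L$ from one of $X,X',X''$. A site $x\notin I_0$
has distance $\gtrsim|x|$ from $X$. If $M$ is large, \eqref{eq:loc} shows that
all these sites together contribute $O(1)$.
\end{proof}

\section{Estimates for $\CJ(f,g)$ and approximation by polynomials}
\label{sec:approx}

In this section $P$ satisfies Condition~\ref{cond:sym} or \eqref{eq:loc}, and
$\CN$ is as in Lemma~\ref{lem:comm}.

\subsection{An estimate at the edge of the spectrum}
Let $r_\mu(t)=\mu/(t+\mu)$. The next lemma holds for every ordering of the four
regions.

\begin{lem}\label{lem:key}
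For $0<y\le1$ and $\mu>0$ let $\Pi$ be the spectral projection of $u$ for the
interval $[0,y]$, and put $G=\Pi[\qb,r_\mu(v)]\Pi$. Then
\begin{equation}\label{eq:easy}
s_i(G)\lesssim\sqrt{y\mu},\qquad
s_i(G)\lesssim\mu^{-1}\min\big(\sqrt y,(\CN/i)^{1/q}\big).
\end{equation}
Under Condition~\ref{cond:sym} we have in addition
\begin{equation}\label{eq:gain}
s_i(G)\lesssim(\mu^{-1}+\mu^{-2})\big(y+\sqrt y\,i^{-1/4}\big).
\end{equation}
\end{lem}

\begin{proof}
We omit the factor $L$ from the names of the regions. Put $R=r_\mu(v)$ and
$R'=R-P$, so that $\|R\|\le1$ and $\|R'\|\le\mu^{-1}$. By the definition of $\Pi$,
\begin{equation}\label{eq:small}
\|\Pi u\|\le y,\qquad \|\chi_A\Pi\|,\ \|\chi_B\Pi\|,\ \|\chi_{AB}\Pi\|\le\sqrt y .
\end{equation}
Since $\qb\le v$, we have $\|\chi_BR\|\le\|v^{1/2}R\|\le\sqrt\mu$. Thus
$\|\Pi\qb R\|\le\sqrt{y\mu}$ and $\|\Pi\qb R'\|\le\sqrt y/\mu$. Together with
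$[\qb,R]=-\mu^{-1}R[\qb,\qc]R$ and Lemma~\ref{lem:comm}, this proves
\eqref{eq:easy}.

For \eqref{eq:gain}, call an operator \emph{admissible} if it is a sum $G_1+G_2$
with
\[
\|G_1\|\lesssim y/\mu,\qquad \|G_2\|_4\lesssim\sqrt y\,(\mu^{-1}+\mu^{-2}).
\]
It suffices to show that $\Pi\chi_BR'\Pi$ is admissible, because $G$ is this
operator minus its adjoint. In the unscaled geometry define four functions by
dividing $\min(1,\dist(\cdot,X))$, for $X=A,B,C,D$, by the sum of these four
quantities. By (G1) they are Lipschitz, and they are constant outside a compact
set. Rescaling by $L$ gives a partition of unity
$\omega_A+\omega_B+\omega_C+\omega_D=1$ with $\omega_X\chi_X=0$. By
Lemma~\ref{lem:block}(ii), $\|[\omega_X,P]\|_4\lesssim1$. We treat the four
operators $\Pi\chi_B\omega_XR'\Pi$ separately. For $X=B$ the operator is zero.

For $X=A$ we have $\chi_B\omega_A=\chi_{AB}\omega_A$. Therefore
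\[
\Pi\chi_B\omega_AR'\Pi=\Pi u\,\omega_AR'\Pi+\Pi\chi_{AB}[\omega_A,P]R'\Pi,
\]
which is admissible by \eqref{eq:small}.

For $X=C$ put $v_0=\qb$, and for $X=D$ put $v_0=P-\qa$. In both cases
$v-v_0=\pm Q_X$. With $R_0=r_\mu(v_0)$ we have $R-R_0=\mp\mu^{-1}R_0Q_XR$ and
\[
\omega_XR_0Q_X=[\omega_X,R_0]Q_X+R_0[\omega_X,P]\chi_XP .
\]
Here $\|[\omega_X,v_0]\|_4\lesssim1$. On the whole space
$R_0=\mu(v_0+\mu)^{-1}P$, so the resolvent identity gives
$\|[\omega_X,R_0]\|_4\lesssim1+\mu^{-1}$. It follows that
$\Pi\chi_B\omega_X(R-R_0)\Pi$ is admissible. Finally, $r_\mu-1$ and its
derivative are bounded by $\mu^{-1}$ on $[0,1]$. Hence $R_0-P=\lambda P+Tw$,
where $|\lambda|,\|T\|\le\mu^{-1}$, and $w=\qb$ for $X=C$, $w=\qa$ for $X=D$. By
\eqref{eq:small},
\[
\|\Pi\chi_B\omega_X(R_0-P)\Pi\|
\le\mu^{-1}\|\Pi\chi_B\|\big(\|\chi_B\Pi\|+\|w\Pi\|\big)\le2y/\mu .
\]
This completes the proof.
\end{proof}

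\subsection{Approximation by polynomials}
For $0<\delta\le1$ put
\[
k_\delta(t)=\log\frac{1-t+\delta}{t+\delta}
=4\sum_{l\text{ odd}}\frac{\varrho^l}{l}\,T_l(1-2t),\qquad
\varrho=(\sqrt{1+\delta}-\sqrt\delta)^2\le e^{-\sqrt\delta}.
\]
Here $T_l$ are the Chebyshev polynomials, and we have used the expansion
$\log(1-2\varrho s+\varrho^2)=-2\sum_{l\ge1}\varrho^lT_l(s)/l$. Let
$p=p_{\delta,n}$ be the part of the sum with $l\le n$. It is an odd polynomial in
$1-2t$. The sum of the moduli of its coefficients, in either of the variables $t$
and $1-2t$, is at most $C_0^n$. Since $\|T_l\|_{C^2[-1,1]}\lesssim l^4$, we have
on $[0,1]$
\begin{equation}\label{eq:p}
\|p\|_{C^2}+\|k_\delta\|_{C^2}\lesssim\delta^{-2},\quad
\|k_\delta-p\|_\infty\lesssim\delta^{-1/2}e^{-n\sqrt\delta},\quad
\|k-k_\delta\|_{L^2}\lesssim\sqrt\delta .
\end{equation}

\begin{prop}\label{prop:approx}
We have
\[
|\CJ(k,k)-\CJ(p,p)|\lesssim\mathcal E(\delta)+\CN\delta^{-3}e^{-n\sqrt\delta},
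\]
where
\[
\mathcal E(\delta)=
\begin{cases}
\delta^{1/2-q}\CN&\text{under \eqref{eq:loc}},\\
\delta^{3/5-q}\CN+\delta^{1/2-q}\CN^{19/20}&\text{under Condition~\ref{cond:sym}}.
\end{cases}
\]
\end{prop}

\begin{proof}
\underline{Step 1.} By \eqref{eq:form2}, $\CJ(1_{[0,y]},r_\mu)=i\tr G$. We claim
that
\begin{equation}\label{eq:mu}
\int_0^\infty|\CJ(1_{[0,y]},r_\mu)|\,\frac{d\mu}\mu\lesssim\mathcal E(y),
\qquad0<y\le1 .
\end{equation}
Lemma~\ref{lem:key} gives
$s_i(G)\lesssim\min(\sqrt{y\mu},(\mu^{-1}+\mu^{-2})\tau_i)$, where
\[
\tau_i=\min\big(y+\sqrt y\,i^{-1/4},(\CN/i)^{1/q}\big)
\]
under Condition~\ref{cond:sym}, and $\tau_i=\min(\sqrt y,(\CN/i)^{1/q})$ under
\eqref{eq:loc}. In both cases $\tau_i\le2\sqrt y$. Splitting the integral at
$\mu=(\tau_i/\sqrt y)^{2/5}$ we get
\[
\int_0^\infty s_i(G)\,\frac{d\mu}\mu\lesssim y^{2/5}\tau_i^{1/5}.
\]
Let $M=\CN y^{-q}$. The sum of the right-hand side over $i>M$ is
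$O(y^{2/5}M(\CN/M)^{1/(5q)})=O(y^{3/5}M)$. The sum over $i\le M$ is
$O(y^{3/5}M+y^{1/2}M^{19/20})$ in the first case and $O(y^{1/2}M)$ in the second.
This proves \eqref{eq:mu}.

\underline{Step 2.} On $(0,1)$ we have $k-k_\delta=\varphi-\tilde\varphi$, with
\[
\varphi(t)=\int_0^\infty1_{[0,y]}(t)\,\frac{\delta\,dy}{y(y+\delta)} .
\]
Also $k_\delta=\int_\delta^\infty(r_\mu-\tilde r_\mu)\,d\mu/\mu$, and $k$ is the
same integral over $(0,\infty)$. Insert these formulas into
\[
\CJ(k,k)-\CJ(k_\delta,k_\delta)=\CJ(k-k_\delta,k)+\CJ(k_\delta,k-k_\delta).
\]
The values $y\ge1$ do not contribute, since $\CJ(1,g)=0$. By \eqref{eq:sym} and
\eqref{eq:mu}, applied to various orderings of the regions, the difference is at
most a constant times
\[
\int_0^1\mathcal E(y)\,\frac{\delta\,dy}{y(y+\delta)}\lesssim\mathcal E(\delta).
\]

\underline{Step 3.} Let $g\in C^2[0,1]$, and extend it to a compactly supported
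function with comparable norm. Fourier inversion and Duhamel's formula give
$\|[\qb,g(v)]\|_1\lesssim\|g\|_{C^2}\|[\qb,v]\|_1$. By \eqref{eq:form2} and
Lemma~\ref{lem:comm}, $|\CJ(f,g)|\lesssim\CN\|f\|_\infty\|g\|_{C^2}$. By
\eqref{eq:sym} the roles of $f$ and $g$ can be exchanged. Now \eqref{eq:p} shows
that $|\CJ(k_\delta,k_\delta)-\CJ(p,p)|\lesssim\CN\delta^{-3}e^{-n\sqrt\delta}$.
\end{proof}

\section{Proof of the trace formula for local projections}\label{sec:local}

Throughout this section $P$ is local, and the constants are independent of $P$
until Section~\ref{sec:pfloc}.

\subsection{Localization at the junctions}
For $n\ge1$ and a small constant $c_1$, fixed below, put
\begin{equation}\label{eq:eps}
\varepsilon=\varepsilon(P;n,L)=\sum_{|x-y|>c_1(L+|x|)/n}|P(x,y)| .
\end{equation}
Let $P'$ be obtained from $P$ by deleting the entries in this sum. Then
$\|P-P'\|_1\lesssim\varepsilon$. A superscript $(X)$, with $X\in\{A,B,C,D\}$,
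means that an operator is formed with the scaled model (G3) of the junction which
does \emph{not} touch $X$. Thus $\qa^{(A)}=0$, and so on.

\begin{lem}\label{lem:junction}
Let $T=w[w_1,w_2]w'$, where $w_1,w_2\in\{\qa,\qb,\qc\}$ and $w,w'$ together
contain at most $2n$ factors from this set. Then each $T^{(X)}$ is of trace class.
If $\varepsilon\le1$, then
\[
\Big|\tr T-\sum_X\tr T^{(X)}\Big|\le C_0^n\varepsilon .
\]
In each model the product of the three operators $Q_E$ is also of trace class.
\end{lem}

\begin{proof}
Write the commutator in the form \eqref{eq:QQ} and replace each of the $O(n)$
occurrences of $P$ by $P'$. This changes $T$ and $T^{(X)}$ by trace class
operators, whose trace norms are at most $C_0^n\varepsilon$ if $\varepsilon\le1$.

Consider the row with index $x$ of one of the modified operators. Each factor
$P'$ increases $L+|x|$ by at most a factor $1+c_1/n$. Hence this row depends only
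on the partition inside a disc with centre $x$ and radius $O(c_1(L+|x|))$. If
this disc meets at most two regions, then on it all indicators are affine
functions of a single one. The commutators $[\chi_E,P']$ are then locally
multiples of one another, and the row vanishes.

Choose $\rho>0$ so that the discs of radius $2\rho$ about the junctions are
disjoint and each model agrees with the given partition in its disc. By (G2) and
(G3), for small $c_1$ the row vanishes unless $x$ is within $\rho L$ of a scaled
junction. For such $x$, and $c_1$ small, the row of the modified $T$ equals that
of the corresponding model. Thus the modified operators have finite rank, and
their traces satisfy the asserted relation exactly.

The same replacement turns the product of the three operators $Q_E$ into an
operator of finite rank, because a nonzero row requires the disc to meet all
three sets.
\end{proof}

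\begin{lem}\label{lem:fan}
For three infinite sectors $E_1,E_2,E_3$ that partition the plane in
counterclockwise order, $\tr[Q_{E_1},Q_{E_2}]=\nu(P)/(4\pi i)$. If $P$ has a
smooth symbol, then $\nu(P)$ is the integer given by \eqref{eq:berry}.
\end{lem}

\begin{proof}
Consider any partition into at least three sectors $E_l$ with apex $0$, numbered
counterclockwise. The preceding proof shows that the operators $Q_{E_l}$ have
trace class commutators, and that the products belonging to non-adjacent sectors
are of trace class. The commutators of non-adjacent sectors therefore have trace
zero. Since $\sum_lQ_{E_l}=P$, the number $\tr[Q_{E_l},Q_{E_{l+1}}]$ is
independent of $l$, and it does not change when the partition is refined. The
assignment of the origin is irrelevant, as it is a perturbation of finite rank.
Two partitions without a common ray have a common refinement, so the number is
the same for all partitions. For the four quadrants, \eqref{eq:chern} shows that
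it equals $\nu(P)/(4\pi i)$.

For a smooth symbol, write $\tr(P[Z_U,Z_V])$ as a sum over three lattice sites
and first sum over their simultaneous translations. This replaces differences of
$\chi_U$ and $\chi_V$ by differences of the coordinates $x_1$ and $x_2$. Since
$[x_l,P]=\op(i\partial_l\CP)$, we obtain \eqref{eq:berry}. This is the Chern
number of the bundle $\ran\CP$, and hence an integer.
\end{proof}

\subsection{Polynomial test functions}

\begin{prop}\label{prop:poly}
Let $f,g$ be real polynomials of degree at most $n$, and let $|f|,|g|$ be the
sums of the moduli of their coefficients. If $\varepsilon\le1$, then
\[
|\CJ(f,g)-\nu(P)\,\FI(f,g)|\le C_0^n\,\varepsilon\,|f|\,|g| .
\]
\end{prop}

\begin{proof}
The operator $Y$ in \eqref{eq:Y} is a polynomial in $\qa,\qb,\qc$ minus the same
polynomial with the factors in reverse order. It is therefore a linear
combination of operators $T$ as in Lemma~\ref{lem:junction}, with coefficients of
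total size at most $C_0^n|f||g|$. Hence
$\tr Y=\sum_X\tr Y^{(X)}+O(C_0^n\varepsilon|f||g|)$.

In each model $\qb-uv$ factorizes, so that $Y^{(X)}$ is a commutator:
\[
\begin{array}{c|c|c|c}
X&Y^{(X)}&\Delta_X&4\pi i\tr[u,v]^{(X)}\\ \hline
A&[uf(u),(1-v)g(v)]&s\le t&-\nu\\
C&[(1-u)f(u),vg(v)]&t\le s&-\nu\\
B&-[uf(u),vg(v)]&s+t\le1&\nu\\
D&-[(1-u)f(u),(1-v)g(v)]&s+t\ge1&\nu
\end{array}
\]
The third column describes a triangle $\Delta_X$ in the square
$\{(s,t)\in[0,1]^2\}$. The last column holds up to $O(\varepsilon)$, for the
following reason. At the origin, Lemma~\ref{lem:fan} shows that $[\qa,\qb]$,
$[\qb,\qc]$ and $[\qc,\qa]$ all have trace $\nu/(4\pi i)$, and there
$[u,v]=[\qc,\qa]$. Each of these three commutators is nonzero in only one other
model, and it has trace zero in the finite geometry. By
Lemma~\ref{lem:junction}, its trace in that other model is
$-\nu/(4\pi i)+O(\varepsilon)$. Finally, $[u,v]$ equals $[\qb,\qc]$, $[\qa,\qb]$
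and $[\qa,\qc]$ in the models $(A)$, $(C)$ and $(B)$, respectively.

Modulo compact operators, the three operators $Q_E$ of a model commute, are
non-negative, add up to one and have product zero. Hence the essential spectrum
of $u+iv$ lies in $\partial\Delta_X$. The function $\mathfrak g$ of
Proposition~\ref{prop:HH} thus vanishes outside $\Delta_X$ and is constant
inside. As $\Delta_X$ has area $1/2$,
\[
\tr[F(u),G(v)]^{(X)}=2\tr[u,v]^{(X)}\iint_{\Delta_X}F'(s)G'(t)\,ds\,dt .
\]
Up to the allowed error, $\tr Y$ is therefore
$-\frac\nu{2\pi i}(I_A+I_C+I_B+I_D)$, where one integration gives
\begin{align*}
I_A+I_C&=\int_0^1\Big(tf\,\big((1-t)g\big)'+tg\,\big((1-t)f\big)'\Big)dt
=-\int_0^1fg\,dt,\\
I_B+I_D&=\int_0^1\Big((1-t)(tf)'-t\big((1-t)f\big)'\Big)\tilde g\,dt
=\int_0^1f\tilde g\,dt .
\end{align*}
Multiplying by $i$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}\label{sec:pfloc}
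Take $\delta=L^{-1/2}$ and $n=\lceil L^{1/3}\rceil$. By
Proposition~\ref{prop:approx}, $J_L=\CJ(p,p)+O(L^{-1/5})$. The bound
\eqref{eq:loc} gives $\varepsilon\lesssim\exp(-cL^{2/3})$ with some $c>0$. Hence
$\CJ(p,p)=\nu\,\FI(p,p)+O(L^{-1})$ by Proposition~\ref{prop:poly}. Finally
$\FI(p,p)=\pi/3+O(L^{-1/4})$ by \eqref{eq:p}. \qed

\section{Proof of the trace formula for non-smooth symbols}\label{sec:nonsmooth}

We now assume Condition~\ref{cond:sym}. Note that each $\CS_j(\eta)$ is a
Hermitian involution, being a limit of such matrices.

\subsection{Approximation by smooth symbols}
Fix a smooth non-increasing function $\vartheta$ on $[0,\infty)$ that equals
$\pi/2$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For small $m>0$, and with
$\vartheta=\vartheta(|\eta|/m)$, define
\[
\CS_{j,\pm}(\eta)=(1-\Gamma_j^2)\CS_j+\cos\vartheta\;\Gamma_j^2\CS_j(\eta)
\pm\sin\vartheta\;\Gamma_j .
\]
These are smooth Hermitian involutions on $\R^2$. They commute with $\Gamma_j^2$
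and equal $\CS_j$ for $|\eta|\ge m$. On $\ker\Gamma_j$ the three symbols
$\CS_j,\CS_{j,\pm}$ are equal to the same constant matrix. On $\ran\Gamma_j$,
where $\Gamma_j$ is unitary,
\begin{equation}\label{eq:chiral}
\Gamma_j\CS_j\Gamma_j=-\CS_j,\qquad\Gamma_j\CS_{j,+}\Gamma_j=-\CS_{j,-}.
\end{equation}
Define symbols $\CS_\pm$ on $\T^2$ by
\[
\CS_\pm(\xi_j+\eta)=\sgn\big(\CS_{j,\pm}(\eta)+\cos\vartheta\;\CR_j(\eta)\big)
\quad\text{for }|\eta|\le m,
\]
and by $\CS_\pm=\CS$ elsewhere. The matrix function $\sgn$ is smooth near the set
of Hermitian involutions. Hence $\CS_\pm$ are smooth involutions, and
\begin{equation}\label{eq:close}
|\partial^\alpha\CS_\pm|\lesssim m^{-|\alpha|},\qquad
|\CS(\xi_j+\eta)-\CS_j(\eta)|+|\CS_\pm(\xi_j+\eta)-\CS_{j,\pm}(\eta)|
\lesssim|\eta|
\end{equation}
for all $\eta\in[-\pi,\pi)^2$. For $|\eta|\le m$ the two differences have bounded
gradients. Let $P_\pm=\frac12(1-\op(\CS_\pm))$ and $\nu_\pm=\nu(P_\pm)$.

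The integrand of \eqref{eq:berry}, including the prefactor, is
\[
\CF(\CS)=-\frac1{16\pi i}\tr\big(\CS\,[\partial_1\CS,\partial_2\CS]\big).
\]

\begin{lem}\label{lem:nu}
The function $\CF(\CS)$ is integrable. For small $m$ we have $\nu_++\nu_-=2\nu$
and
\[
\nu_+-\nu_-=2\sum_j\int_{|\eta|\le m}\CF(\CS_{j,+})\,d\eta+O(m).
\]
\end{lem}

\begin{proof}
Since $\CS_j$ depends only on the polar angle, its two partial derivatives are
proportional, and $\CF(\CS_j)=0$. Thus $\CF(\CS)=O(|\eta|^{-1})$ near $\xi_j$. On
the disc $|\eta|\le m$ we have $\CF(\CS_\pm)=\CF(\CS_{j,\pm})+O(m^{-1})$. As
$\CF$ is odd and unitarily invariant, \eqref{eq:chiral} gives
$\CF(\CS_{j,-})=-\CF(\CS_{j,+})$. Integration proves both formulas up to $O(m)$.
The first is exact for small $m$ because $\nu_\pm$ are integers.
\end{proof}

\subsection{A seminorm adapted to low momenta}
Let $\tau_h$ be translation by $h\in\Z^2$, and put
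\[
\sn\psi=\sup_{h\ne0}|h|^{-1/4}\|\tau_h\psi-\psi\|,\qquad\psi\in\ell^2(\Z^2;\C^N).
\]
A Fourier multiplier of norm at most one does not increase this seminorm. If a
symbol is $O(|\eta|)$ on $[-\pi,\pi)^2$, then the corresponding multiplier $T$
satisfies $\|T\psi\|\lesssim\sn\psi$, as one sees by taking for $h$ the two unit
vectors. The next lemma is a lattice form of the classical fact that indicators
of Lipschitz domains are multipliers on spaces of smoothness below $1/2$.

\begin{lem}\label{lem:mult}
If $X$ is a union of some of the sets $LA,LB,LC$, then
$\sn{\chi_X\psi}\lesssim\sn\psi$.
\end{lem}

\begin{proof}
Let $r$ be the power of two with $|h|\le r<2|h|$, and let $E$ be the
$r$-neighbourhood of $\partial X$. Then
\[
\|\tau_h(\chi_X\psi)-\chi_X\psi\|\le\|\tau_h\psi-\psi\|+\|\chi_E\psi\|.
\]
Let $\psi_l$ be the average of $\psi$ over the dyadic squares of side $2^lr$. We
have $\|\psi-\psi_l\|\lesssim(2^lr)^{1/4}\sn\psi$, and $\|\psi_l\|\to0$ as
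$l\to\infty$. The function $\psi_l-\psi_{l+1}$ is constant on squares of side
$2^lr$. By (G4), $E$ contains a fraction $O(2^{-l})$ of the sites of each such
square. Therefore
\[
\|\chi_E\psi\|\le\|\psi-\psi_0\|+\sum_{l\ge0}\|\chi_E(\psi_l-\psi_{l+1})\|
\lesssim\sum_{l\ge0}2^{-l/2}(2^lr)^{1/4}\sn\psi\lesssim|h|^{1/4}\sn\psi .
\qedhere
\]
\end{proof}

\subsection{Cancellation of the two mass terms}

\begin{prop}\label{prop:mean}
Let $m\ge1/L$ be small, and let $p=p_{\delta,n}$. Then
\[
|\CJ(p,p;P_+)+\CJ(p,p;P_-)-2\CJ(p,p;P)|\le C_0^n\,(Lm)^2m^{1/4}.
\]
\end{prop}

\begin{proof}
For a symbol $\CS'$ put $S'=\op(\CS')$ and
\[
W(\CS')=\tr\big(\chi_1S'\chi_2S'\cdots\chi_lS'\big),
\]
where each $\chi_i$ is the indicator of $L(AB)$, $L(BC)$ or $LB$. In
\eqref{eq:form1} we may replace $P$ by $-\frac12\op(\CS)$, since a commutator of
finite rank has trace zero. As $p$ is odd in $1-2t$, it follows that
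$\CJ(p,p;P)$ is a linear combination of traces $W(\CS)$ with \emph{odd}
$l\le2n+1$. The coefficients have total size at most $C_0^n$, and they are the
same for $P_\pm$.

We claim that
\begin{equation}\label{eq:model}
W(\CS_\pm)-W(\CS)=\sum_j\big(W(\CS_{j,\pm})-W(\CS_j)\big)
+O\big(C_0^l(Lm)^2m^{1/4}\big),
\end{equation}
where $\CS_j,\CS_{j,\pm}$ are regarded as symbols on $[-\pi,\pi)^2$. Telescoping
and cyclicity of the trace express the left-hand side as a sum of $l$ terms
$\tr(\op(\CS_\pm-\CS)\,T)$. Here $T$ is an alternating product of indicators and
multipliers $\op(\CS)$ or $\op(\CS_\pm)$, which begins and ends with an
indicator. The symbol $\CS_\pm-\CS$ is supported in the discs of radius $m$ about
the points $\xi_j$. Consider one such disc. Conjugating by $e^{i\xi_j\cdot x}$,
we may assume that $\xi_j=0$. Its contribution is
\begin{equation}\label{eq:disc}
\frac1{(2\pi)^2}\int_{|\eta|\le m}
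\tr_{\C^N}\big((\CS_\pm-\CS)(\eta)\,\widehat T(\eta)\big)\,d\eta .
\end{equation}
The matrix $\widehat T(\eta)$ has the entries
$\langle e_{\eta,\alpha},Te_{\eta,\beta}\rangle$, where
$e_{\eta,\alpha}(x)=e^{i\eta\cdot x}e_\alpha$ and $e_\alpha$ is the standard basis
of $\C^N$.

For $|\eta|\le m$ the vector $\psi=\chi_ie_{\eta,\alpha}$ has norm $O(L)$. By (G4),
\[
\|\tau_h\psi-\psi\|\lesssim L\min\big(1,(|h|/L)^{1/2}\big)+L\min(1,m|h|),
\]
so that $\sn\psi\lesssim Lm^{1/4}$. By Lemma~\ref{lem:mult}, any partial product
of the factors of $T$ maps $\psi$ to a vector with seminorm at most
$C_0^lLm^{1/4}$. Now replace the multipliers in $T$ by $\op(\CS_j)$ or
$\op(\CS_{j,\pm})$, one at a time and from left to right. By \eqref{eq:close},
each replacement changes $\widehat T(\eta)$ by at most $C_0^lL^2m^{1/4}$.
Replacing $\CS_\pm-\CS$ in \eqref{eq:disc} by $\CS_{j,\pm}-\CS_j$ changes the
integrand by $O(mL^2)$. The disc has area $\pi m^2$, so these errors are as
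allowed in \eqref{eq:model}. After the replacements, the $l$ terms belonging to
$\xi_j$ form the telescoping sum for $W(\CS_{j,\pm})-W(\CS_j)$. This proves
\eqref{eq:model}.

Each trace on the right of \eqref{eq:model} splits according to
$\C^N=\ker\Gamma_j\oplus\ran\Gamma_j$. The contributions of $\ker\Gamma_j$ cancel
in the differences. On $\ran\Gamma_j$ we conjugate by $\Gamma_j$, which commutes
with the indicators. Since $l$ is odd, \eqref{eq:chiral} shows that on this
subspace $W(\CS_j)=0$ and $W(\CS_{j,+})=-W(\CS_{j,-})$. Adding the two formulas
\eqref{eq:model} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symbol}}
The assertions about $\nu$ are contained in Lemma~\ref{lem:nu}. Choose
\[
\delta=(\log L)^{-1.96},\qquad n=\lceil(\log L)^{0.99}\rceil,\qquad m=L^{-9/10}.
\]
Then $n\sqrt\delta\ge(\log L)^{0.01}$ and $C_0^n=L^{o(1)}$. Since $\CN=\log L$ and
$q=1/500$, Proposition~\ref{prop:approx} gives
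\[
\CJ(k,k;P)=\CJ(p,p;P)+O\big((\log L)^{-1/40}\big).
\]
We have $(Lm)^2m^{1/4}=L^{-1/40}$, so Proposition~\ref{prop:mean} gives
\[
\CJ(p,p;P)=\tfrac12\big(\CJ(p,p;P_+)+\CJ(p,p;P_-)\big)+O\big(L^{-1/40+o(1)}\big).
\]
By \eqref{eq:close}, $|P_\pm(x,y)|\lesssim(m|x-y|)^{-M}$ for every $M$. In the
sum \eqref{eq:eps} we have $m|x-y|\gtrsim L^{1/10}(1+|x|/L)/n$. Taking $M$ large,
we find $\varepsilon(P_\pm;n,L)\lesssim L^{-1}$. Proposition~\ref{prop:poly}
therefore yields
\[
\CJ(p,p;P_\pm)=\nu_\pm\,\FI(p,p)+O\big(L^{-1+o(1)}\big).
\]
Finally, $\nu_++\nu_-=2\nu$ by Lemma~\ref{lem:nu}, and $\FI(p,p)\to\FI(k,k)$ by
\eqref{eq:p}. \qed

\section{Proof of the main theorem}\label{sec:proof}

We check that the projection of Theorem~\ref{thm:main} satisfies
Condition~\ref{cond:sym}. Here $\CS=\sgn H$, which is smooth wherever $H$ is
invertible. Let $\xi_j$ be a Dirac point, and decompose
$\C^N=E_-\oplus E_0\oplus E_+$ into the negative, zero and positive spectral
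subspaces of $H(\xi_j)$. The corresponding three groups of eigenvalues of
$H(\xi_j+\eta)$ stay separated for small $\eta$. Hence there is a smooth unitary
$\mathcal U(\eta)$, with $\mathcal U(0)=1$, such that
$\mathcal U(\eta)^*H(\xi_j+\eta)\,\mathcal U(\eta)$ is block diagonal. Its blocks
on $E_\pm$ are positive and negative definite, respectively. Since $H(\xi_j)$
vanishes on $E_0$, its block on $E_0$ is
$\hat\alpha(\eta)+\hat\beta(\eta)\cdot\sigma$, with smooth functions
\[
\hat\alpha=\alpha+O(|\eta|^2),\qquad\hat\beta=\beta+O(|\eta|^2).
\]
For small $\eta\ne0$ we have $|\hat\alpha|<|\hat\beta|$, so the sign of this block
is $\hat\beta\cdot\sigma/|\hat\beta|$. The map $\beta$ is injective, and thus
$|\beta(\eta)|\gtrsim|\eta|$. It follows that
$\CS(\xi_j+\eta)=\CS_j(\eta)+\CR_j(\eta)$, with
\[
\CS_j(\eta)=(-1)\o+\frac{\beta(\eta)\cdot\sigma}{|\beta(\eta)|}\oplus1
\]
and with $\CR_j$ satisfying the required bounds. Let $e\in\R^3$ be a unit vector
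orthogonal to the plane $\ran\beta$. Then $\Gamma_j=0\oplus(e\cdot\sigma)\oplus0$
has all the properties in Condition~\ref{cond:sym}. Theorem~\ref{thm:symbol} and
\eqref{eq:form1} now give \eqref{eq:main}.

It remains to determine the parity of $2\nu$. On $E_0$ we have
$\CS_{j,+}=\mathbf n(\eta)\cdot\sigma$, where
$\mathbf n=\cos\vartheta\;\beta/|\beta|+\sin\vartheta\;e$. The map $\mathbf n$
sends the disc $|\eta|\le m$ onto a hemisphere with degree $\pm1$. Moreover,
$\CF(\CS_{j,+})\,d\eta$ is $\pm1/(4\pi)$ times the pull-back of the area form
under $\mathbf n$. Each integral in Lemma~\ref{lem:nu} therefore equals $\pm1/2$.
Hence, for small $m$, the integer $\nu_+-\nu_-$ has the parity of the number of
Dirac points. So does $2\nu=\nu_++\nu_-$, and Theorem~\ref{thm:main} is proved.
\qed

\end{document}
```

Erratum: in Section 8, the display for $\mathcal S_j$ contains the typo `\o+`. It should read `\CS_j(\eta)=(-1)\oplus\frac{\beta(\eta)\cdot\sigma}{|\beta(\eta)|}\oplus1`.
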